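\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\EF}{\textsc{EF}}
\newcommand{\EFone}{\textsc{EF1}}
\newcommand{\TS}{\textsc{TS}}
\newcommand{\wTS}{\textsc{wTS}}
\newcommand{\Prune}{\operatorname{Prune}}

\title{A Simple Proof of Non-Monotonicity in Fair Division of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ agents share the vertices of a graph, and that a bundle is worth the number of edges leaving it.
Hosseini, Pathak, and Zhou proved that an allocation that is both envy-free up to one item (\EFone) and transfer stable (\TS) is guaranteed for $n=2$ and for $n\ge4$, but not for $n=3$.
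We give a simpler proof of the main case $n\ge 4$, including polynomial-time computability.
The proof grows a partial allocation by repeating one step: place an unallocated vertex in a bundle that can, if necessary, pass a useful vertex to the poorest agent.
A single edge count shows that such a bundle exists.
The same step also yields their theorem that \EFone{} is compatible with weak transfer stability for every $n$.
\end{abstract}

\section{Introduction}

Many existence proofs in fair division hand out indivisible items one at a time and keep the partial allocation fair throughout.
For monotone valuations, this is how \citet{LMMS04} obtain allocations that are envy-free up to one item (\EFone).
The method is harder to apply when an item can help one bundle and harm another.

\emph{Cut-valuations} are a basic example.
The items are the vertices of a graph, and the value of a bundle is the number of edges between it and the other vertices.
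\citet{HPZ26} asked when \EFone{} can be combined with \emph{transfer stability} (\TS), which says that moving one item between two agents is never a Pareto improvement.
They found that the answer is not monotone in the number of agents $n$: it is yes for $n=2$, no for $n=3$, and yes for all $n\ge4$.
The first two statements have short proofs, and the third is the main theorem.

Their proof of that theorem is a local search over complete allocations.
It alternates between two loops that remove \EFone{} violations, and it calls a subroutine to restore \TS.
The difficulty is an overly valuable bundle that contains no item of use to the poorest agent.
Draining this bundle need not improve their potential.
They therefore show that the bundle is unique, make its owner a special agent whom the subroutine must avoid, and argue that a round without progress is followed by a round with progress.

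\subsection{Our Contributions}

\paragraph{Four or more agents.}
We prove the theorem for $n\ge4$ (Theorem~\ref{thm:main}) with an algorithm in which this difficulty never arises.
The algorithm keeps a partial \EFone{} allocation and simply unallocates any item that is in the way.
The key observation (Lemma~\ref{lem:receiver}) is that \emph{every unallocated item improves some bundle which then contains an item of use to the poorest agent}.
If that bundle becomes too valuable, it passes the useful item on.
Thus every iteration makes progress, and no special agent or alternation argument is needed.

\paragraph{Other numbers of agents.}
For completeness, we recall the arguments of \citet{HPZ26} for $n=2$ and $n=3$.
They also prove, by a second algorithm, that \EFone{} and \emph{weak} transfer stability are compatible for every $n$.
We obtain this from our step and one further rule (Theorem~\ref{thm:weak}).
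All proofs are self-contained.

\subsection{Related Works}

\paragraph{Fair Division under Non-monotone Valuations}
\citet{BV25} and \citet{BLV25} establish relaxations of envy-freeness and equitability for non-negative valuations, a class that includes cut-valuations.
\citet{HPSY25} compute allocations that are equitable up to one item for submodular valuations with a non-negative grand bundle.
They too grow a partial allocation, and condition~(ii) in Section~\ref{sec:four} resembles their lower witness.
These guarantees do not include transfer stability.

The closest work is \citet{HPZ26}, from which we take three ingredients.
Our Lemma~\ref{lem:two} is their Lemma~2, the edge count inside our Lemma~\ref{lem:receiver} is that of their Claims~1 and~2, and our potential joins the two potentials they use.
What is new is the use of this count to choose a receiver \emph{before} a violation occurs, and the resulting one-step algorithm.

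\paragraph{Fair Division with Unallocated Items}
The idea of shrinking a set to a minimal envied subset and leaving the rest in a pool comes from \citet{CKMS21}.
Our pruning operation is a version of it.
The term \emph{clean}, for a bundle whose items all have positive marginal value, is from \citet{BCIZ21}.

\section{Preliminaries}

An instance consists of $n$ agents and a simple undirected graph $G=(V,E)$, whose $m$ vertices are the \emph{items}.
We write $N_S(o)$ for the set of neighbors of $o$ in $S$.
We abbreviate $S\cup\{o\}$ to $S+o$ and $S\setminus\{o\}$ to $S-o$, so $S-o=S$ when $o\notin S$.

\paragraph{Cut-Valuations.}
All agents have the same valuation $v$, where $v(S)$ is the number of edges between $S$ and $V\setminus S$.
For $o\notin S$,
\begin{equation}\label{eq:marginal}
v(S+o)-v(S)=\deg(o)-2|N_S(o)|.
\end{equation}
We call $o$ a \emph{good} for $S$ if this quantity is positive, and a \emph{chore} for $S$ otherwise.
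So $o$ is a chore for $S$ exactly when $S$ contains at least half of its neighbors.
A set $S$ is \emph{clean} if $v(S-o)<v(S)$ for every $o\in S$.

Isolated vertices affect no value.
We set them aside and hand them out at the end, to empty bundles first, which preserves all the properties defined below.
Hence we assume that every degree is positive.

\begin{lemma}\label{lem:two}
Given pairwise disjoint sets and an item $o$ outside them, $o$ is a chore for at most two of the sets. If it is a chore for two, then each of these contains exactly half of its neighbors.
\end{lemma}

\begin{proof}
Each set for which $o$ is a chore contains at least half of the $\deg(o)>0$ neighbors of $o$.
\end{proof}

\paragraph{Allocation.}
An \emph{allocation} $A=(A_1,\dots,A_n)$ is a tuple of pairwise disjoint subsets of $V$, called bundles.
It is \emph{complete} if the bundles cover $V$, and \emph{partial} otherwise.
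Edges to unallocated items count toward the value of a bundle.

\paragraph{Fairness.}
An allocation is \textbf{envy-free} (\EF) if all bundles have equal value.
It is \textbf{envy-free up to one item} (\EFone) if, whenever $v(A_i)<v(A_j)$, some $h\in A_j$ satisfies $v(A_j-h)\le v(A_i)$ \citep{LMMS04,Budish11}.

\paragraph{Efficiency.}
A \emph{transfer} of $o\in A_i$ to an agent $j\ne i$ replaces $A_i$ and $A_j$ by $A_i-o$ and $A_j+o$.
An allocation is \textbf{transfer stable} (\TS) if no transfer raises one of these two values without lowering the other.
It is \textbf{weakly transfer stable} (\wTS) if no transfer raises both.
Clearly \TS{} implies \wTS.

\section{General Graphs}

The first two subsections follow \citet{HPZ26}.
The new proof is in Section~\ref{sec:four} and does not depend on them.

\subsection{Two Agents: Existence}

\begin{proposition}\label{prop:two}
For $n=2$, a complete \EF{} and \TS{} allocation can be found in polynomial time.
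\end{proposition}

\begin{proof}
In a complete allocation both values equal the size of the cut, so it is \EF.
Start anywhere, and make transfers that enlarge the cut until none is left.
This takes at most $|E|$ transfers, and the result is \TS.
\end{proof}

\subsection{Three Agents: Non-existence}

\begin{theorem}\label{thm:three}
For $n=3$ and $G=K_{2,3}$, no complete allocation is both \EFone{} and \TS.
\end{theorem}

\begin{proof}
Let the sides of $G$ be $\{a,b\}$ and $\{c_1,c_2,c_3\}$, and take a complete \TS{} allocation.
If some $c_t$ shared a bundle with $a$ or $b$, it would be a chore for the rest of that bundle.
By Lemma~\ref{lem:two} it would be a good for another bundle, contradicting \TS.

If $a$ and $b$ are in different bundles, the bundles are therefore $\{a\}$, $\{b\}$, and $\{c_1,c_2,c_3\}$.
The first is worth $3$, and the last is worth $4$ after any removal.
Otherwise $\{a,b\}$ is a bundle.
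It is worth $3$ after any removal, while some other bundle has at most one $c_t$ and is worth at most $2$.
In both cases \EFone{} fails.
\end{proof}

\subsection{Four or More Agents: Existence}\label{sec:four}

\begin{theorem}[\EFone{} and \TS{} for $n\ge4$]\label{thm:main}
For every graph and every $n\ge4$, there is a complete allocation that is \EFone{} and \TS, and one can be found in polynomial time.
\end{theorem}

Call an allocation $A$ with least value $\mu=\min_i v(A_i)$ \emph{admissible} if
\begin{enumerate}
\item[(i)] every bundle is clean, and
\item[(ii)] every non-empty bundle $A_j$ contains an item $h$ with $v(A_j-h)\le\mu$.
\end{enumerate}
Condition~(i) implies \TS, since every transfer hurts the giver, and condition~(ii) implies \EFone.
The empty allocation is admissible, and our goal is a complete admissible one.

\paragraph{Algorithm Description.}
For a set $S$ and a threshold $t$ with $v(S)>t$, obtain $\Prune(S,t)$ from $S$ by deleting items one at a time, for as long as some deletion keeps the value above $t$.
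The result $T\subseteq S$ satisfies
\begin{equation}\label{eq:prune}
v(T)>t\qquad\text{and}\qquad v(T-x)\le t\quad\text{for all }x\in T.
\end{equation}
In particular, $T$ is clean.
Each iteration of Algorithm~\ref{alg:main} adds an unallocated item $o$ to a bundle $A_k$ and, if necessary, passes an item $g$ from there to the poorest agent.
Items deleted by pruning become unallocated.

\begin{algorithm}[ht]
\caption{Complete \EFone{} and \TS{} allocation for $n\ge4$}\label{alg:main}
\begin{algorithmic}[1]
\STATE $A\gets(\emptyset,\dots,\emptyset)$
\WHILE{some item $o$ is unallocated}
  \STATE Relabel so that $A_1$ has the least value, and let $\mu=v(A_1)$.
  \STATE Choose $k\ne1$ and $g\in A_k+o$ such that $o$ is a good for $A_k$ and $g$ is a good for $A_1$.\label{line:choose}
  \STATE $X\gets\Prune(A_k+o,\;v(A_k))$
  \IF{$v(X-g)\le\mu$}
    \STATE $A_k\gets X$ \hfill (Case I)
  \ELSE
    \STATE $A_k\gets\Prune(X-g,\;\mu)$ and $A_1\gets\Prune(A_1+g,\;\mu)$ \hfill (Case II)
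  \ENDIF
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\paragraph{The Role of the Fourth Agent.}
By Lemma~\ref{lem:two}, an unallocated item is a good for at least $n-2$ bundles, and so for at least two when $n\ge4$.
This is our only use of $n\ge 4$.
The next lemma shows that two candidates suffice for Line~\ref{line:choose}.

\begin{lemma}\label{lem:receiver}
Let $A_1$ be a least-valued bundle of an allocation $A$, and let $o$ be an unallocated item that is a good for at least two bundles.
Then there are $k\neq1$ and $g\in A_k+o$ such that $o$ is a good for $A_k$ and $g$ is a good for $A_1$.
\end{lemma}

\begin{proof}
Let $o$ be a good for $A_k$ and $A_\ell$, where $k\ne\ell$ and $k\ne1$.
If $\ell=1$, take $g=o$.
Otherwise $W=(A_k+o)\cup A_\ell$ is disjoint from $A_1$.
If every item of $W$ were a chore for $A_1$, then
\[
2v(A_1)\;<\;v(A_k+o)+v(A_\ell)\;\le\;\sum_{x\in W}\deg(x)\;\le\;2\sum_{x\in W}|N_{A_1}(x)|\;\le\;2v(A_1),
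\]
which is impossible.
Here the first inequality holds because $v(A_k+o)>v(A_k)$ and $A_1$ is least-valued.
The second holds because a set is worth at most the sum of its degrees, the third follows from~\eqref{eq:marginal}, and the fourth holds because every edge between $W$ and $A_1$ leaves $A_1$.
So some $g\in W$ is a good for $A_1$.
Exchanging $k$ and $\ell$ if necessary, we have $g\in A_k+o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n_\mu$ be the number of bundles that have the least value $\mu$.
We show that each iteration preserves admissibility and lexicographically increases
\[
\Phi(A)=\Bigl(\mu,\;-n_\mu,\;\sum_{i}v(A_i)\Bigr).
\]

Lemmas~\ref{lem:two} and~\ref{lem:receiver} provide $k$ and $g$.
As $o$ is a good for $A_k$, the set $X$ is defined, and $v(X)>v(A_k)\ge\mu$.
The two calls in Case~II are also defined, since there $v(X-g)>\mu$ and $g$ is a good for $A_1$.
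In both cases the bundles remain disjoint, and by~\eqref{eq:prune} each new bundle is clean and worth more than $\mu$.
Hence the least value does not drop, and the untouched bundles still satisfy~(ii).
It remains to check~(ii) for the new bundles, and that $\Phi$ increases.

\smallskip
\noindent\textbf{Case I.}
Since $v(X-g)\le\mu<v(X)$, the item $g$ lies in $X$ and serves as $h$ in~(ii).
One value rises and the others are unchanged.
So $(\mu,-n_\mu)$ does not decrease lexicographically, and the total value increases.

\smallskip
\noindent\textbf{Case II.}
By~\eqref{eq:prune}, any item of either new bundle serves as $h$ in~(ii).
The old $A_1$ was worth $\mu$, and both new bundles are worth more.
So either the least value rises or fewer bundles attain it.

\smallskip
The three coordinates of $\Phi$ take at most $|E|+1$, $n$, and $2|E|+1$ values, respectively.
There are thus $O(n|E|^2)$ iterations, each of which evaluates $v$ on $O(n+m^2)$ sets.
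When the loop ends, the allocation is complete and admissible, and hence \EFone{} and \TS.
\end{proof}

\begin{remark}[Non-empty bundles]\label{rem:nonempty}
If $m\ge n$, every agent receives an item.
Indeed, suppose a complete admissible allocation has an empty bundle.
Then $\mu=0$, so each non-empty $A_j$ contains an item $h$ with $v(A_j-h)=0$.
By cleanness, every item of $A_j$ has a neighbor outside $A_j$, which forces $A_j=\{h\}$.
Thus no bundle has two items, and the isolated vertices that were set aside suffice to fill the empty bundles.
\end{remark}

\begin{example}[Why an item is passed on]
\citet[Appendix~A.1]{HPZ26} give a partial \EFone{} allocation that cannot be completed by only adding the missing item.
The graph consists of three stars with centers $o_1$, $o_5$, $o_{11}$ and respective leaves $o_2,\dots,o_4$; $o_6,\dots,o_{10}$; and $o_{12},\dots,o_{14}$.
The bundles
\[
A_1=\{o_1\},\quad A_2=\{o_3,o_4,o_6,o_7\},\quad A_3=\{o_8,o_9,o_{10},o_{11}\},\quad A_4=\{o_5,o_{12},o_{13},o_{14}\}
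\]
are worth $3,4,6,8$, and adding $o_2$ to any of them violates \EFone.
One iteration of Algorithm~\ref{alg:main} with $k=2$ and $g=o_6$ adds $o_2$ to $A_2$ and passes $o_6$ to $A_1$.
The result is complete and admissible, with values $4,4,6,8$.
\end{example}

\subsection{Any Number of Agents: Weakening Efficiency}

The same step also proves Theorem~3 of \citet{HPZ26}.

\begin{theorem}[\EFone{} and \wTS]\label{thm:weak}
For every graph and every $n$, there is a complete allocation that is \EFone{} and \wTS, and one can be found in polynomial time.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, so by Proposition~\ref{prop:two} and Theorem~\ref{thm:main} we may assume $n=3$.
At any time, let $A_1$ be a least-valued bundle, $\mu$ its value, and $P$ the set of unallocated items.
Starting from the empty allocation, apply the following rules while possible.
\begin{enumerate}
\item[(a)] If some $o\in P$ is a good for at least two bundles, run one iteration of Algorithm~\ref{alg:main} with $o$.
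\item[(b)] If a set $S$ of the form $A_1+o$ with $o\in P$, or $(A_1\cup P)-x$ with $x\in A_1\cup P$, has $v(S)>\mu$, replace $A_1$ by $\Prune(S,\mu)$.
\end{enumerate}
Both rules preserve admissibility and increase $\Phi$.
For~(a), Lemma~\ref{lem:receiver} applies and the analysis above is unchanged.
For~(b), the argument is that of Case~II.
So after polynomially many steps neither rule applies.

Now each $o\in P$ is a chore for $A_1$, by~(b), and for a second bundle, by~(a).
By Lemma~\ref{lem:two}, exactly half of its neighbors are in $A_1$ and none are in $P$.
Hence $v(A_1\cup P)=\mu$ by~\eqref{eq:marginal}.
The complete allocation $(A_1\cup P,A_2,A_3)$ is \EFone, because nobody envies the first bundle and the other two satisfy~(ii).
It is \wTS{} because no bundle gains by losing an item: $A_2$ and $A_3$ are clean, and rule~(b) does not apply.
\end{proof}

\section{Concluding Remarks}

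The proof traces the difference between three and four agents to one condition: whether an unallocated item is a good for two bundles.
With four agents it always is.
With three agents the condition fails exactly for an item whose neighbors are split evenly between two bundles, as happens in $K_{2,3}$.

The argument also proves existence for graphs with positive edge weights.
One replaces counts of edges by total weights, and the algorithm terminates because there are finitely many allocations.
For integer weights our bound on the number of iterations is only pseudo-polynomial, and it would be interesting to find a polynomial-time variant.
The results of \citet{HPZ26} on Pareto optimality, social optimality, and forests are not treated here.

\end{document}
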